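\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Wh}{\widehat W}
\newcommand{\Qh}{\widehat Q}
\newcommand{\Ah}{\widehat A}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\me}[3]{\bigl(#1\,\big|\,#2\,\big|\,#3\bigr)}
\newcommand{\Ad}[1]{\medskip\noindent\textbf{Ad #1.}\ }

\begin{document}

\title{A direct proof of the structure theorem for modular multiplicative
unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
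So\l tan and Woronowicz showed that a modular multiplicative unitary gives rise
to a quantum group. They did so by reduction to Woronowicz's theorem on
manageable multiplicative unitaries. We give a short direct proof of their full
result, using neither the reduction nor the theory of the manageable case.
It rests on three forms of the pentagon equation and an elementary
approximation argument for bounded operators.
\end{abstract}

\section{Introduction}\label{intro}

Following Baaj and Skandalis \cite{BS}, one calls a unitary $W\in B(H\ot H)$
multiplicative when
\begin{equation}\label{pent}
W_{23}W_{12}=W_{12}W_{13}W_{23}.
\end{equation}
They obtained $C^*$-algebras with comultiplication from the slices of $W$ under
a compactness assumption, regularity, which some quantum groups do not satisfy
(cf.\ \cite{BSV}). Woronowicz \cite{W} assumed manageability instead, and also
constructed the coinverse and its polar decomposition. So\l tan and Woronowicz
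\cite{SW} extended his theorem to the larger class of modular multiplicative
unitaries. Among later treatments, \cite{SW2} builds on this result,
\cite[Section 5.4]{VD} takes the polar decomposition as a hypothesis, and
\cite{Ka} carries manageability over to partial isometries.

The proof in \cite{SW} is indirect. It enlarges $H$ to $L^2(\RR)\ot H$, twists
$W$, and verifies that the new unitary is multiplicative and manageable. It
then invokes the main theorem of \cite{W}, where most of the work lies, and
transports each conclusion back to $H$.

Our purpose is to replace this whole chain, including the appeal to \cite{W},
by a short argument. We first derive three forms of the pentagon equation. One
of them gives at once that the closed space $A$ of slices of $W$ is spanned by
$A^*A$, so that it is a $C^*$-algebra. The other two give an explicit unitary
implementing the unitary antipode. The remaining difficulty is to show that $W$
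is a multiplier of $\KK(H)\ot A$. This is easy when the operators $c$ occurring
in the definition of regularity are compact. We show in Proposition \ref{mult}
that no compactness property of these operators is needed: it is enough to
combine one identity involving $c$ with another involving $c^*$.

Several ingredients are known, and we prove them again here. Proposition
\ref{dual} and formula \eqref{P2} are in \cite[Propositions 2.2 and 4.2]{SW};
there \eqref{P2} comes at the very end, whereas here it drives the proof. The
identity in Proposition \ref{rot}, and the idea of basing the theory on
identities of this kind, are due to Woronowicz \cite[Section 2]{W} (see also
\cite{Ka}). The unitary $U$ below is the contragredient of the regular
representation (cf.\ \cite{SW2}), and our use of it is an instance of Fell's
absorption principle. The last step in the proof of Statement 2 of the theorem,
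and the proof of Statement 3, are standard arguments from \cite[Section 3]{BS}.
What we believe to be new is the proof of Proposition \ref{mult} and the
resulting direct route to the theorem.

Let us fix the notation. Scalar products are linear in the second variable,
$[S]$ is the norm closed linear span of $S$, $\KK(H)$ is the algebra of compact
operators and $\Sigma$ is the flip of two Hilbert spaces. Tensor products of
$C^*$-algebras are spatial, $\Mor(A,B)$ is the set of nondegenerate
$*$-homomorphisms $A\to M(B)$, and antiautomorphisms are linear and preserve
adjoints. The operator $\ket\xi_k$ inserts the vector $\xi$ as the $k$-th leg
and $\bra\xi_k$ is its adjoint. Similarly $\ket\varphi_{12}$ inserts a vector
$\varphi$ occupying two legs. For $T\in B(K\ot L)$ and $\xi,\eta\in K$ we put
\[
T(\xi,\eta)=\bra\xi_1T\ket\eta_1\in B(L),\qquad\text{so that}\quad
T(\xi,\eta)^*=T^*(\eta,\xi).
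\]
Let $x\mapsto\ov x$ be the canonical antiunitary from $H$ to the conjugate
space $\ov H$. For a bounded operator $m$ we define
$\ov m\,\ov x=\ov{mx}$ and $m^\top=\ov m^{\,*}$. Thus conjugation preserves the
order of products and transposition reverses it. On a tensor product both
operations act on all legs.

Finally we recall the general facts about analytic generators that we use. They
are the only results we quote. Let $\{\tau_t\}_{t\in\RR}$ be a pointwise norm
continuous group of $*$-automorphisms of a $C^*$-algebra, and let $s>0$. An
element $a$ lies in $D(\tau_{is})$ if $t\mapsto\tau_t(a)$ has a norm continuous
extension to the strip $0\le\operatorname{Im}\zeta\le s$, holomorphic inside.
Then $\tau_{is}(a)$ is the value of the extension at $is$.
\begin{itemize}
\item[(G1)] $\tau_{i/2}$ is closed and densely defined. Its domain is a
subalgebra, on which it is multiplicative. If $a\in D(\tau_{i/2})$, then
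$\tau_{i/2}(a)^*\in D(\tau_{i/2})$ and $\tau_{i/2}(\tau_{i/2}(a)^*)=a^*$.
\item[(G2)] A norm dense subspace which is contained in $D(\tau_{i/2})$ and
invariant under all $\tau_t$ is a core for $\tau_{i/2}$.
\item[(G3)] $\tau_{i/2}\circ\tau_{i/2}=\tau_i$, and $\tau_i$ determines the
group.
\end{itemize}
See \cite{CZ} and \cite[Sections 1 and 2]{Ku}; the last assertion is from
\cite{CZ}.

\section{The results}

\begin{Def}[\cite{SW}]\label{def}
A multiplicative unitary $W\in B(H\ot H)$ is modular if there are injective
positive selfadjoint operators $Q,\Qh$ on $H$ and a unitary
$\Wt\in B(\ov H\ot H)$ with
\begin{gather}
W(\Qh\ot Q)W^*=\Qh\ot Q,\label{m1}\\
\me{x\ot u}{W}{z\ot y}=\me{\ov z\ot Qu}{\Wt}{\ov x\ot Q^{-1}y}\label{m2}
\end{gather}
whenever $x,z\in H$, $u\in D(Q)$ and $y\in D(Q^{-1})$.
\end{Def}

Manageability is the case $\Qh=Q$. From now on $W,Q,\Qh,\Wt$ are as in the
definition, and we write
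\[
U=\Wt^*\in B(\ov H\ot H),\qquad G=\ov{\Wt}=U^\top\in B(H\ot\ov H).
\]

\begin{Prop}\label{dual}
For $x\in D(\Qh)$ and $z\in D(\Qh^{-1})$ we have
\begin{equation}\label{move}
\Wt(\ov z,\ov x)=W(\Qh x,\Qh^{-1}z).
\end{equation}
The multiplicative unitary $\Wh=\Sigma W^*\Sigma$ satisfies Definition
\ref{def} with $\Qh,Q,\Sigma G\Sigma$ in place of $Q,\Qh,\Wt$.
\end{Prop}

\begin{proof}
For $u\in D(Q)$ and $y\in D(Q^{-1})$, formulas \eqref{m1} and \eqref{m2} give
\begin{align*}
\me{\Qh x\ot Qu}{W}{\Qh^{-1}z\ot Q^{-1}y}&=\me{x\ot u}{W}{z\ot y}\\
&=\me{\ov z\ot Qu}{\Wt}{\ov x\ot Q^{-1}y}.
\end{align*}
As $Q$ and $Q^{-1}$ have dense ranges, this is \eqref{move}. By \eqref{m1},
$\Wh$ commutes with $Q\ot\Qh$. For $x,z\in H$, $u\in D(\Qh)$ and
$y\in D(\Qh^{-1})$ we get from \eqref{move}
\begin{align*}
\me{x\ot u}{\Wh}{z\ot y}=\ov{\me{y\ot z}{W}{u\ot x}}
&=\ov{\me{\ov{\Qh u}\ot z}{\Wt}{\ov{\Qh^{-1}y}\ot x}}\\
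&=\me{\ov z\ot\Qh u}{\Sigma G\Sigma}{\ov x\ot\Qh^{-1}y}.\qedhere
\end{align*}
\end{proof}

The theorem to be proved is the following.

\begin{Thm}[{\cite[Theorem 2.3]{SW}}]\label{main}
Let $W$ be a modular multiplicative unitary on a separable Hilbert space $H$,
and put
\[
A=[(\omega\ot\id)W:\omega\in B(H)_*],\qquad
\Ah=[(\id\ot\omega)W^*:\omega\in B(H)_*].
\]
\begin{enumerate}
\item $A$ and $\Ah$ are separable $C^*$-algebras acting nondegenerately on $H$.

\item $W$ is a multiplier of $\Ah\ot A$.

\item Exactly one $\Delta\in\Mor(A,A\ot A)$ satisfies
$(\id\ot\Delta)W=W_{12}W_{13}$. It is coassociative, and
\[
[\Delta(A)(I\ot A)]=A\ot A=[(A\ot I)\Delta(A)].
\]

\item Exactly one closed operator $\kappa$ on $A$ has
$\{(\omega\ot\id)W:\omega\in B(H)_*\}$ as a core and sends each
$(\omega\ot\id)W$ to $(\omega\ot\id)W^*$. Furthermore:
\begin{itemize}
\item[(i)] $D(\kappa)$ is a subalgebra, on which $\kappa$ is
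antimultiplicative;
\item[(ii)] $\kappa(D(\kappa))=D(\kappa)^*$, and $\kappa(\kappa(a)^*)^*=a$ for
$a\in D(\kappa)$;
\item[(iii)] $\kappa=R\circ\tau_{i/2}$ for an involutive normal
antiautomorphism $R$ of $A$ and a one parameter group $\{\tau_t\}_{t\in\RR}$ of
$*$-automorphisms of $A$;
\item[(iv)] $R\circ\tau_t=\tau_t\circ R$ for all $t$, and
$D(\kappa)=D(\tau_{i/2})$;
\item[(v)] $\kappa$ determines $R$ and $\{\tau_t\}_{t\in\RR}$.
\end{itemize}

\item $\Delta\circ\tau_t=(\tau_t\ot\tau_t)\circ\Delta$ for all $t$, and
$\Delta\circ R=\sigma\circ(R\ot R)\circ\Delta$, where $\sigma$ is the flip of
$A\ot A$.

\item $\tau_t(a)=Q^{2it}aQ^{-2it}$ for $a\in A$ and $t\in\RR$, and
$(\top\ot R)W=\Wt^*$.
\end{enumerate}
\end{Thm}

\section{Three forms of the pentagon equation}\label{forms}

Put $\tau_t(m)=Q^{2it}mQ^{-2it}$. By \eqref{m1}, $W$ commutes with
$\Qh^{2it}\ot Q^{2it}$. Hence the space of all $(\omega\ot\id)W$ is invariant
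under $\tau_t$, and
\begin{equation}\label{tau}
\tau_t\bigl(W(x,z)\bigr)=W(\Qh^{2it}x,\Qh^{2it}z).
\end{equation}
So $\{\tau_t\}$ restricts to a pointwise norm continuous group of automorphisms
of the $C^*$-algebra generated by $A$. We take $\tau_{i/2}$ in that algebra,
which will soon turn out to be $A$ itself.

Let $H_0$ be the dense subspace of vectors whose spectral support with respect
to $\Qh$ is a compact subset of $(0,\infty)$. All complex powers of $\Qh$ map
$H_0$ onto itself. For $x,z\in H_0$ the function \eqref{tau} has the entire
extension $\zeta\mapsto W(\Qh^{2i\ov\zeta}x,\Qh^{2i\zeta}z)$. Its value at
$i/2$ is $W(\Qh x,\Qh^{-1}z)=\Wt(\ov z,\ov x)$. The functionals
$\me{x}{\cdot}{z}$ with $x,z\in H_0$ are linearly dense in $B(H)_*$ and
$\tau_{i/2}$ is closed. Therefore, for every $\omega\in B(H)_*$,
\begin{equation}\label{gen}
(\omega\ot\id)W\in D(\tau_{i/2}),\qquad
\tau_{i/2}\bigl((\omega\ot\id)W\bigr)=\bigl((\omega\circ\top)\ot\id\bigr)\Wt.
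\end{equation}

As in \cite{W}, a unitary $V\in B(K\ot H)$ is said to be \emph{adapted} to $W$
if $W_{23}V_{12}=V_{12}V_{13}W_{23}$. Slicing the equivalent equation
$V_{13}W_{23}=V_{12}^*W_{23}V_{12}$ we obtain
\begin{equation}\label{prod}
V(\xi,\eta)\,W(x,z)=\bra{V(\xi\ot x)}_{12}\,W_{23}\,\ket{V(\eta\ot z)}_{12}.
\end{equation}

\begin{Prop}\label{rot}
Let $V\in B(K\ot H)$ be adapted to $W$ and let $\Vt\in B(\ov K\ot H)$. Assume
that $V(\xi,\eta)\in D(\tau_{i/2})$ and
$\tau_{i/2}(V(\xi,\eta))=\Vt(\ov\eta,\ov\xi)$ for all $\xi,\eta\in K$. Then
\[
\Vt_{13}\Wt_{23}=\ov V_{12}^{\,*}\,\Wt_{23}\,\ov V_{12}.
\]
\end{Prop}

\begin{proof}
Apply $\tau_{i/2}$ to \eqref{prod}, using multiplicativity on the left and
\eqref{gen} on the right. The result is
\[
\Vt(\ov\eta,\ov\xi)\,\Wt(\ov z,\ov x)
=\bra{\ov V(\ov\eta\ot\ov z)}_{12}\,\Wt_{23}\,
\ket{\ov V(\ov\xi\ot\ov x)}_{12}.
\]
So the two sides of the asserted equation have the same slices.
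\end{proof}

\begin{Prop}\label{three}
We have
\begin{align}
G_{23}W_{12}G_{23}^*&=W_{12}G_{13}&&\text{on }H\ot H\ot\ov H,\label{P1}\\
W_{23}\Wt_{12}W_{23}^*&=\Wt_{13}\Wt_{12}&&\text{on }\ov H\ot H\ot H,\label{P2}\\
\Wt_{23}G_{12}\Wt_{23}^*&=W_{13}G_{12}&&\text{on }H\ot\ov H\ot H.\label{P3}
\end{align}
In particular $U$ is adapted to $W$.
\end{Prop}

\begin{proof}
Take $V=W$ and $\Vt=\Wt$ in Proposition \ref{rot} and pass to complex
conjugates. This gives $G_{13}G_{23}=W_{12}^*G_{23}W_{12}$, which is
\eqref{P1}.

By Proposition \ref{dual} we may write \eqref{P1} for $\Wh$, with
$\Sigma\Wt\Sigma$ in place of $G$. After reversing the order of the three legs
it reads $\Wt_{12}W_{23}^*\Wt_{12}^*=W_{23}^*\Wt_{13}$, which is \eqref{P2}.
The adjoint of \eqref{P2} says that $U$ is adapted to $W$.

By \eqref{gen}, $U(\ov x,\ov z)=\tau_{i/2}(W(x,z))^*$. By (G1), $\tau_{i/2}$
maps this element to $W(x,z)^*=W^*(z,x)$. So Proposition \ref{rot} applies to
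$V=U$ and $\Vt=W^*$. Since $\ov U=G^*$, it gives
$W_{13}^*\Wt_{23}=G_{12}\Wt_{23}G_{12}^*$, which is \eqref{P3}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\Ad1 By \eqref{move} the slices $\Wt(\ov z,\ov x)$ have closed linear span
$A$, so those of $U$ have closed linear span $A^*$. Put $V=U$ in \eqref{prod}
and take closed linear spans. The vectors $U(\xi\ot x)$ are linearly dense in
$\ov H\ot H$, and therefore
\[
[A^*A]=A.
\]
The left hand side is selfadjoint. Hence $A^*=A$ and $[AA]=A$, so $A$ is a
$C^*$-algebra. It is separable because $H$ is. If $Ay=\{0\}$, then
$W(z\ot y)=0$ for all $z$ and so $y=0$. Thus $A$ is nondegenerate. Replacing
$W$ by $\Wh$ we get the same conclusions for $\Ah$.

\medskip
We construct $R$ at this point, because it is needed for Statement 2.

\begin{Prop}\label{anti}
There is an involutive normal antiautomorphism $R$ of $A$ which commutes with
all $\tau_t$ and satisfies
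\begin{equation}\label{R}
R\bigl(W(x,z)\bigr)=U(\ov z,\ov x),\qquad x,z\in H.
\end{equation}
\end{Prop}

\begin{proof}
The right hand sides of \eqref{P1} and \eqref{P3} differ only by the flip of
the last two legs. Hence the unitary
$Z=G^*\Sigma\Wt\colon\ov H\ot H\to H\ot\ov H$ satisfies
\begin{equation}\label{Z}
Z_{23}G_{12}Z_{23}^*=W_{12}.
\end{equation}
Slicing the first leg gives
$Z^*(W(x,z)\ot I)Z=G(x,z)\ot I=U(\ov z,\ov x)^\top\ot I$. Consequently
\begin{equation}\label{RZ}
R(a)^\top\ot I=Z^*(a\ot I)Z
\end{equation}
defines an isometric normal $*$-antihomomorphism $R\colon A\to A$ satisfying
\eqref{R}. By \eqref{move},
\begin{equation}\label{R0}
R\bigl(W(x,z)\bigr)=W(\Qh z,\Qh^{-1}x)^*,\qquad x,z\in H_0.
\end{equation}
Applying this formula twice we see that $R^2=\id$. Comparing it with
\eqref{tau} we see that $R$ commutes with $\tau_t$.
\end{proof}

\Ad2 For $a\in A$ put $\Delta(a)=W(a\ot I)W^*\in B(H\ot H)$. For a Hilbert
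space $K$ let
\[
E_K=[\,\ket\xi\ot a:\xi\in K,\ a\in A\,]\subset B(H,K\ot H),
\]
where $\ket\xi\ot a$ maps $u$ to $\xi\ot au$. Clearly $E_KA\subset E_K$, and
$(m\ot I)E_K\subset E_L$ for every bounded $m\colon K\to L$.

\begin{Prop}\label{mult}
Let $V\in B(K\ot H)$ be adapted to $W$, with $V(\xi,\eta)\in A$ for all
$\xi,\eta\in K$. Then $VE_K\subset E_K$, and hence
$V(\KK(K)\ot A)\subset\KK(K)\ot A$.
\end{Prop}

\begin{proof}
We first note that
\begin{equation}\label{col}
\Delta(a)\ket y_1\in E_H,\qquad a\in A,\ y\in H.
\end{equation}
It suffices to check this for $a=\Wt(\ov z,\ov x)$, and then by \eqref{P2}
\[
\Delta(a)\ket y_1=\bra{\ov z}_1\Wt_{13}\ket{\Wt(\ov x\ot y)}_{12}.
\]
The vector $\Wt(\ov x\ot y)$ is a limit of sums of simple tensors
$\ov v\ot w$. Each of these contributes $\ket w\ot\Wt(\ov z,\ov v)\in E_H$, and
\eqref{col} follows.

We have to show that $X=V(\ket\eta\ot a)$ lies in $E_K$ for $\eta\in K$ and
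$a\in A$. We may assume that $a=W(x,z)$. Consider the bounded operators
\[
c_{\xi,y}=\bra\xi_1V\ket y_2\colon K\to H,\qquad\xi\in K,\ y\in H.
\]
From $V_{12}V_{13}=W_{23}V_{12}W_{23}^*$ and \eqref{col} we get
\begin{equation}\label{c}
(c_{\xi,y}\ot I)X=\bra\xi_1V_{12}V_{13}\ket{\eta\ot y}_{12}\,a
=\Delta\bigl(V(\xi,\eta)\bigr)\ket y_1\,a\in E_H.
\end{equation}
From $V_{13}W_{23}=V_{12}^*W_{23}V_{12}$ we get
\[
X=\bra x_2V_{13}W_{23}\ket{\eta\ot z}_{12}
=\bra x_2V_{12}^*W_{23}\ket{V(\eta\ot z)}_{12}.
\]
If $V(\eta\ot z)$ is replaced by a simple tensor $\xi\ot w$, the last
expression becomes $(c_{\xi,x}^*\ot I)W\ket w_1$. So for any $\varepsilon>0$
there are operators $c_1,\dots,c_n$ of the form $c_{\xi,x}$ and bounded
operators $Y_1,\dots,Y_n$ with
\begin{equation}\label{cstar}
\Bigl\|X-\sum_j(c_j^*\ot I)Y_j\Bigr\|\le\varepsilon.
\end{equation}

Let $d=\sum_jc_j^*c_j$ and $e=(d+\delta)^{-1}d$, where $\delta>0$. By
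\eqref{c},
\[
(e\ot I)X=\sum_j\bigl((d+\delta)^{-1}c_j^*\ot I\bigr)(c_j\ot I)X\in E_K.
\]
On the other hand $\|I-e\|\le1$ and
\[
\|(I-e)c_j^*\|^2\le\|(I-e)d(I-e)\|=\|\delta^2d(d+\delta)^{-2}\|\le\delta.
\]
So \eqref{cstar} gives
$\|X-(e\ot I)X\|\le\varepsilon+\sqrt\delta\sum_j\|Y_j\|$. Letting first
$\delta$ and then $\varepsilon$ tend to $0$ we find that $X\in E_K$. The second
assertion follows on multiplying from the right by the operators $\bra\xi_1$.
\end{proof}

The proposition applies to $V=W$ and to $V=U$. Thus
\[
W(\KK(H)\ot A)\subset\KK(H)\ot A,\qquad
U(\KK(\ov H)\ot A)\subset\KK(\ov H)\ot A.
\]
The map $T\mapsto Z_{23}(T^\top)_{12}Z_{23}^*$ on $B(\ov H\ot H)$ is isometric
and reverses products. By \eqref{Z} and \eqref{RZ} it sends $U$ to $W\ot I$ and
$k^\top\ot R(a)$ to $k\ot a\ot I$. It therefore turns the second inclusion into
$(\KK(H)\ot A)W\subset\KK(H)\ot A$. Hence
\begin{equation}\label{WK}
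W\in M(\KK(H)\ot A).
\end{equation}

The same result for $\Wh$ says that $W\in M(\Ah\ot\KK(H))$. By \eqref{pent},
\[
W_{13}=W_{12}^*W_{23}W_{12}W_{23}^*\in M(\Ah\ot\KK(H)\ot A).
\]
Compressing the middle leg by a projection of rank one we obtain
$W\in M(\Ah\ot A)$.

\Ad3 For the map $\Delta$ defined above, $(\id\ot\Delta)W=W_{12}W_{13}$ is the
pentagon equation. For $a\in A$ it yields
\begin{align*}
\Delta(W(x,z))(I\ot a)&=\bra x_1W_{12}W_{13}(\ket z\ot I\ot a),\\
(a\ot I)\Delta(W(x,z))&=(\bra x\ot a\ot I)W_{12}W_{13}\ket z_1.
\end{align*}
By \eqref{WK} we have $WE_H=E_H=W^*E_H$. So the closed linear spans over all
$x,z,a$ do not change if we delete $W_{13}$ from the first line and $W_{12}$
from the second. What remains is $W(x,z)\ot a$ and $a\ot W(x,z)$ respectively,
so both spans equal $A\ot A$. In particular $[\Delta(A)(A\ot A)]=A\ot A$, and
the $*$-homomorphism $\Delta$ belongs to $\Mor(A,A\ot A)$.

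A morphism $\phi$ defined on $A$ is determined by $(\id\ot\phi)W$, as one sees
by slicing the first leg. This proves the uniqueness of $\Delta$. It also
proves coassociativity, since $(\Delta\ot\id)\circ\Delta$ and
$(\id\ot\Delta)\circ\Delta$ both produce $W_{12}W_{13}W_{14}$.

\Ad4 Define $\kappa=R\circ\tau_{i/2}$. This operator is closed because $R$ is
an isometric bijection. By \eqref{gen} and (G2), the elements
$(\omega\ot\id)W$ form a core for it. For $x,z\in H_0$ formula \eqref{R0} gives
\[
\kappa\bigl(W(x,z)\bigr)=R\bigl(W(\Qh x,\Qh^{-1}z)\bigr)=W(z,x)^*=W^*(x,z).
\]
By closedness, $\kappa((\omega\ot\id)W)=(\omega\ot\id)W^*$ for all
$\omega\in B(H)_*$. Uniqueness holds because a closed operator is determined by
its values on a core.

Assertions (iii) and (iv) hold by construction and Proposition \ref{anti}, and
(i) follows from (G1). As $R$ commutes with every $\tau_t$, it commutes with
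$\tau_{i/2}$. For $a\in D(\kappa)$ we therefore get from (G1) that
$\kappa(a)^*=R(\tau_{i/2}(a)^*)$ lies in $D(\kappa)$ and that
$\kappa(\kappa(a)^*)=a^*$. So $a\mapsto\kappa(a)^*$ is an involution of
$D(\kappa)$, which is (ii).

For (v), let $\kappa=R'\circ\tau'_{i/2}$ be any decomposition as in (iii). By
(ii) and (G1),
\[
\kappa^{-1}=*\circ\kappa\circ *=R'\circ(\tau'_{i/2})^{-1}.
\]
Thus $\kappa=\tau'_{i/2}\circ R'$, and
$\kappa^2=\tau'_{i/2}\circ R'\circ R'\circ\tau'_{i/2}=\tau'_i$. By (G3),
$\kappa$ determines the group. It then determines $R'$ on the range of
$\tau'_{i/2}$, which is the dense subspace $D(\kappa)^*$.

\Ad6 The first formula is our definition of $\tau_t$. The antiisomorphism
$\top\ot R\colon\KK(H)\ot A\to\KK(\ov H)\ot A$ extends to multipliers, and by
\eqref{R}
\[
\bigl((\top\ot R)W\bigr)(\ov z,\ov x)=R\bigl(W(x,z)\bigr)=U(\ov z,\ov x).
\]
Hence $(\top\ot R)W=U=\Wt^*$.

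\Ad5 As in the proof of Statement 3, it suffices to compare the two sides of
each formula on the second leg of $W$. By \eqref{m1},
\[
(\id\ot\Delta\circ\tau_t)W=\Qh_1^{-2it}W_{12}W_{13}\Qh_1^{2it}
=(\id\ot\tau_t\ot\tau_t)(W_{12}W_{13}),
\]
which gives the first formula. By Statement 6 and the adjoint of \eqref{P2},
\[
(\top\ot\Delta\circ R)W=(\id\ot\Delta)U=U_{12}U_{13}
=(\top\ot R\ot R)(W_{13}W_{12}).
\]
Since $W_{13}W_{12}=(\id\ot\sigma\circ\Delta)W$, this gives the second. \qed

\section{Applications}

No result of \cite{W} was used above. Taking $\Qh=Q$ we therefore also obtain a
proof of Woronowicz's theorem on manageable multiplicative unitaries
\cite[Theorem 1.5]{W}. For the quantum ``$ax+b$'' and ``$az+b$'' groups, whose
natural multiplicative unitaries are only modular \cite[Section 5]{SW}, the
argument applies directly to those unitaries, and \eqref{RZ} expresses the
unitary antipode in terms of $\Wt$ alone.

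\end{document}
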